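\documentclass[11pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\htp}{^{\sf H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\trace}{\operatorname{tr}}
\newcommand{\Am}{\mathbf{A}}
\newcommand{\Bm}{\mathbf{B}}
\newcommand{\Cm}{\mathbf{C}}
\newcommand{\Dm}{\mathbf{D}}
\newcommand{\Gm}{\mathbf{G}}
\newcommand{\Hm}{\mathbf{H}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Mm}{\mathbf{M}}
\newcommand{\Qm}{\mathbf{Q}}
\newcommand{\Rm}{\mathbf{R}}
\newcommand{\Sm}{\mathbf{S}}
\newcommand{\Tm}{\mathbf{T}}
\newcommand{\Wm}{\mathbf{W}}
\newcommand{\Ym}{\mathbf{Y}}
\newcommand{\Zm}{\mathbf{Z}}
\newcommand{\mv}{\mathbf{m}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\wv}{\mathbf{w}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\betav}{\boldsymbol{\beta}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\asto}{\xrightarrow{\text{a.s.}}}
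\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{An Elementary Proof of Iterative Deterministic Equivalents via Expected Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hoydis, Couillet and Debbah obtained deterministic equivalents of the mutual information of two channels built from products of Gaussian matrices: the multi-hop amplify-and-forward MIMO relay channel and the double-scattering multiple access channel (MAC). We prove both results by one short argument that needs no resolvent estimates. The Cauchy--Binet formula gives the expected determinant of the channel exactly, and Jensen's inequality shows that the determinant is within a polynomial factor of it with high probability. The fixed-point equations then tell us where to evaluate the resulting polynomials. The proof is self-contained and non-asymptotic. For the MAC with $K$ users and $N$ receive antennas, it bounds the mean absolute error of the normalized approximation by $(4K\log(4N)+\log 4)/N$, whatever the signal-to-noise ratio, the correlation matrices and the other dimensions.
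\end{abstract}

\section{Introduction}
Beginning with the work of Telatar \cite{TEL99} and of Tse and Hanly \cite{TSE99}, large random matrices have been used to replace the mutual information of a fading channel by a deterministic quantity. For correlated channels, this \emph{deterministic equivalent} is defined through fixed-point equations \cite{HAC07,COU11}. Hoydis, Couillet and Debbah \cite{HCD} carried the theory over to products of independent matrices by removing one matrix at a time. Their main results are the equivalents for the multi-hop relay channel \cite[Theorem~2]{HCD} and for the double-scattering MAC \cite[Theorem~5]{HCD}.

The proof in \cite{HCD} starts from the Stieltjes transform analysis of \cite{COU11}. After the first step, the solutions of the fixed-point equations are themselves random. They are controlled by perturbation estimates at low signal-to-noise ratio (SNR), which are then extended by analytic continuation. Later treatments of such models use Gaussian integration by parts and the Poincar\'e--Nash inequality \cite{ZS22,ZHU24}, or operator-valued free probability \cite{ZHE23}. All of these reach the mutual information through the resolvent. Showing that an approximate solution of the equations is close to the exact one remains a central step in recent work \cite{ZHU26}.

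In this article, we work directly with the determinant $F$ whose logarithm is the mutual information. We show that $\log F$ is close to $\log\EE F$ (Theorem~\ref{th:log}). Each Gaussian matrix acts on $\EE F$ as a simple operation on polynomials, and we estimate the effect of one such operation (Theorem~\ref{th:comp}). Iterating this estimate proves both results of \cite{HCD} in full. No approximate fixed-point equation ever appears. We also prove the unique solvability of the equations that define the equivalents. The results of \cite{HCD} on precoding, on linear detection and on the convergence of fixed-point algorithms are not revisited.

The ingredients have a history. Expected determinants and expansions in minors give the capacity bounds of \cite{GRA02,SHI03,ZCL05}, and \cite{SHI03} already covers double scattering. Chen, Goldsmith and Eldar \cite{CGE} compare $\log F$ with $\log\EE F$ for matrices with independent entries by concentration of measure. Our use of Jensen's inequality, one matrix at a time, is modeled on Barvinok's analysis of Gaussian determinant estimators \cite{BAR99}, which treats one vector at a time. The operation on polynomials is Schur's composition \cite{SCH14}, a relative of the finite free convolutions of \cite{MSS}, whose coefficient asymptotics are studied in \cite{JKM}. The lower bound in Theorem~\ref{th:comp} follows Gurvits' capacity method \cite{GUR08}. It is a weakened special case of an inequality of Anari and Oveis Gharan \cite[Theorem~1.1]{AOG}, and we prove it directly. Our contribution is to combine these ideas into a proof of the deterministic equivalents, together with the uniform error bounds that result.

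Section~\ref{sec:method} presents the two general theorems. Section~\ref{sec:app} applies them to the two channels, and Section~\ref{sec:conc} concludes. The longer proofs are collected in the appendices.

\medskip
{\it Notations:} Matrices and vectors are written in boldface, $(\cdot)\htp$ is the conjugate transpose and $\lVert\cdot\rVert$ the spectral norm. We write $\Am\succ0$ ($\Am\succeq0$) for Hermitian positive (nonnegative) definite matrices, while inequalities between vectors are entrywise. A \emph{standard Gaussian} matrix has i.i.d.\ $\mathcal{CN}(0,1)$ entries. The coefficient of $t^j$ in a polynomial $f$ is $f_j$. Logarithms are natural, and $0^0=1$.

\section{Expected determinants}\label{sec:method}

\subsection{Averaging over Gaussian matrices}
\begin{definition}[Schur composition]
For polynomials $p,q$ in one variable, let
\[
(p\star q)(w)=\sum_{j\ge0}j!\,p_jq_j\,w^j .
\]
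If $p$ has several variables, $p\star_kq$ denotes this operation applied to the $k$th one. Repeated compositions are read from left to right.
\end{definition}

\medskip
\begin{lemma}[One Gaussian matrix]\label{lem:gauss}
Let $\Wm$ be standard Gaussian, and let $\Am\succ0$ (of size $N$), $\Bm$ and $\Cm\succeq0$ be deterministic. For $w>0$, put $F=\det(\Am+w\Bm\Wm\Cm\Wm\htp\Bm\htp)$. Then
\[
(i)\quad \EE F=(p\star q)(w),\qquad\qquad (ii)\quad \EE\big[(F/\EE F)^{-1/2}\big]\le\sqrt{4N},
\]
where $p(x)=\det(\Am+x\Bm\Bm\htp)$ and $q(z)=\det(\Id+z\Cm)$.
\end{lemma}
\begin{IEEEproof}
With $\Dm=\Bm\htp\Am^{-1}\Bm$, we have $p(x)=\det\Am\det(\Id+x\Dm)$ and $F=\det\Am\det(\Id+w\Dm^{1/2}\Wm\Cm\Wm\htp\Dm^{1/2})$. By unitary invariance of $\Wm$, we may take $\Dm$ and $\Cm$ diagonal. Expanding in principal minors and using the Cauchy--Binet formula,
\begin{equation}\label{eq:cb}
F=\det\Am\sum_{j=0}^{N}\ \sum_{|I|=|J|=j}j!\,w^j\det\Dm_{II}\det\Cm_{JJ}\;\xi_{IJ},\qquad \xi_{IJ}=\frac{|\det\Wm_{IJ}|^2}{j!}.
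\end{equation}
The sum stops at $N$ because $\Dm$ has rank at most $N$. By Gram--Schmidt orthogonalization of its columns, $|\det\Wm_{IJ}|^2$ is distributed as $\gamma_1\cdots\gamma_j$, where the $\gamma_i$ are independent and $\gamma_i$ is a sum of $i$ independent unit exponentials. Hence $\EE\xi_{IJ}=1$, which gives $(i)$.

Next, $\EE\gamma_1^{-1/2}=\sqrt\pi$, and $\EE\gamma_i^{-1/2}\le(\EE\gamma_i^{-1})^{1/2}=(i-1)^{-1/2}$ for $i\ge2$. Thus $\EE\xi_{IJ}^{-1/2}\le\sqrt{\pi j}$ for $j\ge1$, while $\xi_{\emptyset\emptyset}=1$. By \eqref{eq:cb}, $F/\EE F$ is a convex combination of the $\xi_{IJ}$ with deterministic weights. So $(ii)$ follows from the convexity of $t^{-1/2}$.
\end{IEEEproof}

\medskip
The bound in $(ii)$ does not depend on $\Am$, $\Bm$ or $\Cm$. It can therefore be iterated when these matrices are random.

\medskip
\begin{theorem}[From $\EE F$ to $\log F$]\label{th:log}
Let $F$ be a function of independent standard Gaussian matrices $\Wm_1,\dots,\Wm_\ell$. Assume that, as a function of each $\Wm_i$ with the others fixed, $F$ has the form in Lemma~\ref{lem:gauss} with $N\le d$. If $|\log\EE F-L|\le\ell\log(4d)$, then
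\begin{equation}\label{eq:exp}
\EE\exp\big(\tfrac12|\log F-L|\big)\le2(4d)^\ell .
\end{equation}
In particular,
\begin{equation}\label{eq:tail}
\Pr\big(|\log F-L|>t\big)\le2(4d)^\ell e^{-t/2},\qquad \EE|\log F-L|\le2\ell\log(4d)+\log4 .
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:log}.
\end{IEEEproof}

\subsection{Stable polynomials and their tangents}
It remains to estimate repeated Schur compositions. Let $\Omega=\{z\in\CC:\operatorname{Im}z>0\}\cup(0,\infty)$. This set is closed under addition, and $\CC$ is the disjoint union of $\Omega$, $\{0\}$ and $-\Omega$.

\medskip
\begin{definition}[Stability]
A polynomial in $K$ variables is \emph{stable} if its coefficients are nonnegative and it has no zero in $(\Omega\cup\{0\})^K$.
\end{definition}

\medskip
This variant of the usual notion lets us set variables to nonnegative values without a limiting argument. In one variable, stability means that $p(0)>0$ and that all roots are real and negative.

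\medskip
\begin{definition}[Tangent]
A stable polynomial $p$ has the \emph{tangent} $(L,\mv)$ at $\xv>0$ with \emph{error} $\epsilon$ if
\[
\log p(\xv)\le L+\epsilon\qquad\text{and}\qquad \log p(\uv)\ge L+\sum_{k=1}^Km_k\log\frac{u_k}{x_k}-\epsilon\quad\text{for all }\uv>0 .
\]
\end{definition}

Taking $\uv=\xv$ shows that $|\log p(\xv)-L|\le\epsilon$.

\medskip
\begin{lemma}[Determinants]\label{lem:det}
Let $\Cm_1,\dots,\Cm_K\succeq0$. Then $p(\xv)=\det(\Id+\sum_kx_k\Cm_k)$ is stable. At every $\xv>0$, it has the tangent $(\log p(\xv),\mv)$ with error $0$, where $m_k=x_k\partial_k\log p(\xv)$.
\end{lemma}
\begin{IEEEproof}
Let $\Ym=[\Cm_1^{1/2}\cdots\Cm_K^{1/2}]$ and $\Dm=\operatorname{diag}(x_1\Id,\dots,x_K\Id)$. Then $p=\det(\Id+\Dm\Ym\htp\Ym)$, whose coefficients are sums of principal minors of $\Ym\htp\Ym$ and so are nonnegative. If all $x_k\in\Omega\cup\{0\}$ and $\vv\ne0$, then $\vv\htp(\Id+\sum_kx_k\Cm_k)\vv\in\Omega$, so $p(\xv)\neq0$. Finally, $\log p(e^{s_1},\dots,e^{s_K})$ is the logarithm of a sum of exponentials. It is therefore convex and lies above its tangent planes.
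\end{IEEEproof}

\medskip
The next theorem says that a composition preserves the slope of a tangent, while moving its base point and its height by explicit amounts.

\medskip
\begin{theorem}[Composition rule]\label{th:comp}
Let $p$ be stable, of degree at most $d$ in its $k$th variable, with tangent $(L,\mv)$ at $\xv$ and error $\epsilon$. Let $q(z)=\det(\Id+z\Cm)$ with $\Cm\succeq0$, and let $z>0$ satisfy
\[
zq'(z)/q(z)=m_k>0 .
\]
Then $p\star_kq$ is stable. At the point obtained from $\xv$ by replacing $x_k$ with $x_kz/m_k$, it has the tangent
\[
\big(L+\log q(z)-m_k,\ \mv\big)
\]
with error $\epsilon+\log(4d)$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:comp}.
\end{IEEEproof}

\section{Applications}\label{sec:app}

\subsection{Multi-hop relay channel}
A source with $n_0=n$ antennas reaches a destination through $K$ amplify-and-forward hops. Node $k$ has $n_k$ antennas and adds its own noise. Apart from \cite{HCD}, the large system limit of such chains is studied in \cite{YEH07,GIR14}, and that of two correlated hops in \cite{ZHU24}.

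Let $\Hm_k\in\CC^{n_k\times n_{k-1}}$ be independent standard Gaussian matrices, $\alpha_k\ge0$ fixed path losses and $\betav=(\beta_0,\dots,\beta_{K-1})\ge0$ the amplification factors. The covariance matrix $\Rm_k$ of the signal at node $k$ is given by $\Mm_0=\mathbf{0}$ and
\begin{equation}\label{eq:relay}
\Rm_k=\Id_{n_k}+\Mm_k,\qquad \Mm_k=\frac{\alpha_k\beta_{k-1}}{n_{k-1}}\Hm_k\Rm_{k-1}\Hm_k\htp\quad(k\ge1).
\end{equation}
The quantity of interest is
\[
\Jc_k(x,\betav)=\frac1{n_k}\log\det(\Id_{n_k}+x\Mm_k),\qquad x>0 .
\]
Indeed, the normalized mutual information at node $k$ is $\frac1K(\Jc_k(1,\betav)-\Jc_k(1,\betav'))$, where $\betav'$ is $\betav$ with $\beta_0$ set to zero. We put $c_k=n_{k-1}/n_k$. The limit $n\to\infty$ is taken with every $c_k$ bounded away from $0$ and $\infty$.

Fix a deterministic $\bar\betav\ge0$ and let $a_k=\alpha_k\bar\beta_{k-1}$. Starting from $\mu_0=\bar\Jc_0=0$, define $\mu_k(x)$ for $x\ge0$ as the solution $\mu\in[0,1)$ of
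\begin{equation}\label{eq:mu}
\mu=c_k\phi_k(y),\qquad\text{where}\quad y=\frac{xa_k(1-\mu)}{c_k},\quad \phi_k(y)=1-\frac{1-\mu_{k-1}\big(\frac y{1+y}\big)}{1+y}.
\end{equation}
With these values of $\mu$ and $y$, let
\begin{equation}\label{eq:Jbar}
\bar\Jc_k(x,\bar\betav)=c_k\bar\Jc_{k-1}\Big(\frac y{1+y},\bar\betav\Big)+c_k\log(1+y)-\log(1-\mu)-\mu .
\end{equation}

\begin{remark}
These are the recursions of \cite[Theorems~2 and~3]{HCD}, whose variables are $\bar e_{k-1}=c_k\mu_k/(1-\mu_k)$ and $\bar m_{k-1}=x(1-\mu_k)$. In those variables, $y=xa_k/(c_k+\bar e_{k-1})$, and \eqref{eq:mu} multiplied by $c_k+\bar e_{k-1}$ reads
\[
\bar e_{k-1}=c_k(c_k+\bar e_{k-1})-\frac{c_k(c_k+\bar e_{k-1})^2}{xa_k}\,\bar m_{k-2}\Big(\frac{xa_k}{c_k+xa_k+\bar e_{k-1}}\Big).
\]
For $k=1$, where $\bar m_{-1}(x)=x$, this is a quadratic equation whose positive root is the closed form given there. The form \eqref{eq:mu} also makes sense when $a_k=0$.
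\end{remark}

\medskip
\begin{theorem}[Relay channel]\label{th:relay}
Let $1\le k\le K$ and $d=\max(n_0,\dots,n_k)$.
\begin{enumerate}
\item[$(i)$] For every $x\ge0$, \eqref{eq:mu} has exactly one solution in $[0,1)$. It is positive if and only if $xa_k>0$.
\item[$(ii)$] For all dimensions and all $x>0$,
\[
\EE\exp\Big(\frac{n_k}2\big|\Jc_k(x,\bar\betav)-\bar\Jc_k(x,\bar\betav)\big|\Big)\le2(4d)^k .
\]
\item[$(iii)$] Let $\betav\ge0$ be random, possibly dependent on the channels, with $\beta_i\asto\bar\beta_i$ for $i<k$ as $n\to\infty$. Then $\Jc_k(x,\betav)-\bar\Jc_k(x,\bar\betav)\asto0$ for every $x>0$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:relay}.
\end{IEEEproof}

\medskip
The other statements of \cite{HCD} on this channel follow quickly.

\medskip
\begin{cor}[Stieltjes transform and power normalization]\label{cor:relay}
$(i)$ In the setting of Theorem~\ref{th:relay}$(iii)$,
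\[
\frac1{n_k}\trace\Big(\Mm_k+\frac1x\Id_{n_k}\Big)^{-1}-x\big(1-\mu_k(x)\big)\asto0 .
\]
$(ii)$ For power budgets $\rho_k>0$, let $\beta_k=\rho_kn_k/\trace\Rm_k$. Then $\beta_0=\bar\beta_0=\rho_0$, and $\beta_k\asto\bar\beta_k=\rho_k/(1+\alpha_k\rho_{k-1})$ for $k\ge1$. Hence the normalized mutual information at node $k$, minus $\frac1K(\bar\Jc_k(1,\bar\betav)-\bar\Jc_k(1,\bar\betav'))$, tends to zero almost surely.
\end{cor}
\begin{IEEEproof}
See Appendix~\ref{app:cor}.
\end{IEEEproof}

\subsection{Double-scattering MAC}
Now $K$ users send to a receiver with $N$ antennas. User $k$ has $n_k$ antennas, input covariance matrix $\Qm_k\succeq0$ and channel
\[
\Hm_k=\frac1{\sqrt{N_kn_k}}\Rm_k^{1/2}\Wm_{1,k}\Sm_k^{1/2}\Wm_{2,k}\Tm_k^{1/2}.
\]
Here $\Rm_k,\Sm_k,\Tm_k\succeq0$ are deterministic, of sizes $N$, $N_k$ and $n_k$, and the $\Wm_{1,k},\Wm_{2,k}$ are independent standard Gaussian matrices. At SNR $\rho>0$, the normalized mutual information is
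\[
I_N(\rho)=\frac1N\log\det\Big(\Id_N+\rho\sum_{k=1}^K\Hm_k\Qm_k\Hm_k\htp\Big).
\]
This model is due to Gesbert \emph{et al.} \cite{GES02}. M\"uller \cite{MUL02} analyzed it without antenna correlation by free probability, and \cite{HCD} gave the equivalent in the general case. For one user, Zhang and Song \cite{ZS22} later obtained a convergence rate and a central limit theorem.

Put $\tilde\Tm_k=\Tm_k^{1/2}\Qm_k\Tm_k^{1/2}$. We assume that $\Rm_k$, $\Sm_k$ and $\tilde\Tm_k$ are nonzero. This is necessary for the equations below to have a positive solution, and a user who violates it does not contribute to $I_N(\rho)$.

\medskip
\begin{theorem}[Fundamental equations]\label{th:fund}
There is exactly one choice of positive numbers $\bar g_k,g_k,\delta_k$, $1\le k\le K$, such that
\begin{equation}\label{eq:fund}
\begin{aligned}
\bar g_k&=\frac1{n_k}\trace\tilde\Tm_k\big(\Id_{n_k}+g_k\tilde\Tm_k\big)^{-1},\\
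g_k&=\frac{\delta_k}{n_k}\trace\Sm_k\big(\Id_{N_k}+\bar g_k\delta_k\Sm_k\big)^{-1},\\
\delta_k&=\frac1{N_k}\trace\Rm_k\Big(\frac1\rho\Id_N+\sum_{i=1}^K\frac{n_i\bar g_ig_i}{N_i\delta_i}\Rm_i\Big)^{-1}.
\end{aligned}
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:fund}.
\end{IEEEproof}

\medskip
\begin{theorem}[Mutual information]\label{th:mac}
With the solution of \eqref{eq:fund}, let
\begin{align*}
\bar I_N(\rho)={}&\frac1N\log\det\Big(\Id_N+\rho\sum_{k=1}^K\frac{n_k\bar g_kg_k}{N_k\delta_k}\Rm_k\Big)\\
&+\frac1N\sum_{k=1}^K\Big[\log\det(\Id_{N_k}+\bar g_k\delta_k\Sm_k)+\log\det(\Id_{n_k}+g_k\tilde\Tm_k)-2n_kg_k\bar g_k\Big].
\end{align*}
Then, for all dimensions,
\begin{equation}\label{eq:mac}
\EE\exp\Big(\frac N2\big|I_N(\rho)-\bar I_N(\rho)\big|\Big)\le2(4N)^{2K}.
\end{equation}
Consequently, for fixed $K$ and $N\to\infty$,
\[
(i)\quad I_N(\rho)-\bar I_N(\rho)\asto0,\qquad (ii)\quad \EE\big|I_N(\rho)-\bar I_N(\rho)\big|\le\frac{4K\log(4N)+\log4}N\to0 .
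\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:mac}.
\end{IEEEproof}

\medskip
\begin{remark}
Theorem~5 of \cite{HCD} asserts $(i)$ and $\EE I_N(\rho)-\bar I_N(\rho)\to0$ when $N_k$ and $n_k$ are of order $N$ and the norms of $\Rm_k$, $\Sm_k$ and $\Tm_k\Qm_k$ are bounded. Neither assumption is needed here, and $\rho$ may depend on $N$. Under assumptions of that kind and for $K=1$, \cite{ZS22} proves the sharper rate $O(N^{-2})$ for $\EE I_N(\rho)-\bar I_N(\rho)$, which our argument does not give.
\end{remark}

\section{Conclusion}\label{sec:conc}
We have derived the two mutual information equivalents of \cite{HCD} from the expected determinant. Each Gaussian matrix of the model contributes one Schur composition and an error of order $\log d$ to the unnormalized mutual information, where $d$ bounds the degrees of the polynomials involved. The fixed-point equations are the conditions under which the slopes of successive tangents agree. Since the equations are never perturbed, the bounds are uniform in the SNR and in the correlation matrices. The argument relies on the unitary invariance of centered Gaussian matrices, and it does not cover line-of-sight components.

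\appendices

\section{Related results}
\begin{lemma}[Newton's inequalities]\label{lem:newton}
Let $f$ be a stable polynomial of degree $r$ in one variable. Then $(j!f_j)_{0\le j\le r}$ and $(f_j)_{0\le j\le r}$ are positive and log-concave.
\end{lemma}
\begin{IEEEproof}
By Rolle's theorem, $f^{(j-1)}$ has only negative roots for $1\le j\le r$. So it is positive on $[0,\infty)$, with concave logarithm. At $0$, this gives $f^{(j-1)}(0)f^{(j+1)}(0)\le f^{(j)}(0)^2$. Now $f^{(j)}(0)=j!f_j$, and the sequence $1/j!$ is log-concave.
\end{IEEEproof}

\medskip
The following classical bound is used only to allow random $\betav$ in Theorem~\ref{th:relay}$(iii)$.

\medskip
\begin{lemma}[{\cite[Theorem~II.13]{DS01}}]\label{lem:norm}
If $\Gm$ is an $r\times s$ matrix with i.i.d.\ real $\mathcal N(0,1)$ entries, then $\Pr(\lVert\Gm\rVert>\sqrt r+\sqrt s+t)\le e^{-t^2/2}$ for $t>0$.
\end{lemma}

\section{Proof of Theorem~\ref{th:log}: From $\EE F$ to $\log F$}\label{app:log}
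Let $F_i=\EE[F\mid\Wm_1,\dots,\Wm_i]$, so that $F_0=\EE F$ and $F_\ell=F$. Fix $i$ and $\Wm_1,\dots,\Wm_{i-1}$. Write $\EE_i$ for the average over $\Wm_i$, write $\EE_{>i}$ for the average over the later matrices, and put $h=\EE_iF$. The weight $h/F_{i-1}$ does not depend on $\Wm_i$ and has mean one under $\EE_{>i}$. By Jensen's inequality,
\[
\Big(\frac{F_i}{F_{i-1}}\Big)^{-1/2}=\Big(\EE_{>i}\Big[\frac h{F_{i-1}}\cdot\frac Fh\Big]\Big)^{-1/2}\le\EE_{>i}\Big[\frac h{F_{i-1}}\Big(\frac Fh\Big)^{-1/2}\Big].
\]
Applying $\EE_i$ and Lemma~\ref{lem:gauss}$(ii)$ gives $\EE_iF_i^{-1/2}\le\sqrt{4d}\,F_{i-1}^{-1/2}$. Hence $\EE F^{-1/2}\le(4d)^{\ell/2}(\EE F)^{-1/2}$. With the hypothesis on $L$, we obtain
\[
\EE\big[(Fe^{-L})^{-1/2}\big]\le(4d)^\ell,\qquad \EE\big[(Fe^{-L})^{1/2}\big]\le(e^{-L}\EE F)^{1/2}\le(4d)^{\ell/2}.
\]
Adding the two bounds proves \eqref{eq:exp}. Markov's and Jensen's inequalities then give \eqref{eq:tail}.

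\section{Proof of Theorem~\ref{th:comp}: Composition rule}\label{app:comp}
Write $m=m_k$ and $x=x_k$. In each step, $f$ denotes $p$ as a polynomial in its $k$th variable, the other variables being fixed.

\emph{Stability.} The coefficients of $p\star_kq$ are nonnegative. Fix the other variables in $\Omega\cup\{0\}$, so that $f$ has no zero in $\Omega\cup\{0\}$. Every root $r$ of $f$ then satisfies $-r\in\Omega$. For $c\in\Omega$ and $t\in\Omega\cup\{0\}$,
\[
f(t)+cf'(t)=cf(t)\Big(\frac1c+\sum_r\frac1{t-r}\Big)\ne0,
\]
because the complex conjugate of each term in the parentheses lies in $\Omega$. So $1+c\partial$ preserves the absence of zeros in $\Omega\cup\{0\}$, as it also does for $c=0$. If $\lambda_i\ge0$ are the eigenvalues of $\Cm$, then
\[
(f\star q)(w)=\Big[\prod_i(1+w\lambda_i\partial)f\Big](0),
\]
which is therefore nonzero for $w\in\Omega\cup\{0\}$.

\emph{Upper bound.} Fix the other variables as in $\xv$. Since $\log q$ is concave on $[0,\infty)$, we have $q_j(tz)^j\le q(tz)\le q(z)e^{m(t-1)}$ for $t\ge0$. The choice $t=j/m$ gives $q_j(z/m)^j\le q(z)e^{-m}(e/j)^j$. Moreover, $j!\le ed\,(j/e)^j$ for $0\le j\le d$. Thus
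\[
(f\star q)(xz/m)=\sum_{j\le d}f_jx^j\cdot j!\,q_j(z/m)^j\le ed\,q(z)e^{-m}p(\xv).
\]
As $\log p(\xv)\le L+\epsilon$, this is the first inequality required of the new tangent.

\emph{Lower bound.} Fix the other variables at arbitrary values $u_i>0$. The tangent of $p$, and Lemma~\ref{lem:det} applied to $q$, give $f(t)\ge at^m$ and $q(t)\ge bt^m$ for all $t>0$, where
\[
a=e^{L-\epsilon}x^{-m}\prod_{i\ne k}(u_i/x_i)^{m_i},\qquad b=q(z)z^{-m}.
\]
In particular, both polynomials have degree at least $s=\lceil m\rceil\ge1$. A log-concave sequence lies below the geometric sequence through any two consecutive terms. By Lemma~\ref{lem:newton}, there are thus $\Phi,\theta,\Gamma,\eta>0$ such that
\[
f_j\le\Phi\,\theta^{j-m},\qquad j!\,q_j\le\Gamma\,\eta^{j-m}\qquad\text{for all }j,
\]
with equality for $j=s-1$ and $j=s$. Summing these bounds,
\[
a\theta^{-m}\le f(1/\theta)\le(d+1)\Phi\theta^{-m},\qquad b(m/\eta)^m\le q(m/\eta)\le\Gamma\eta^{-m}e^m,
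\]
so that $\Phi\Gamma\ge ab(m/e)^m/(d+1)$. For $w>0$, the terms $j=s-1$ and $j=s$ of $(f\star q)(w)$ equal $\Phi\Gamma w^m(\theta\eta w)^{j-m}$. Since $s-1<m\le s$, one of them is at least $\Phi\Gamma w^m$. Hence
\[
(f\star q)(w)\ge\frac{e^{L-\epsilon}q(z)e^{-m}}{d+1}\Big(\frac w{xz/m}\Big)^m\prod_{i\ne k}\Big(\frac{u_i}{x_i}\Big)^{m_i}.
\]
As $d+1\le4d$, this is the second inequality required of the new tangent.

\section{Proof of Theorem~\ref{th:relay}: Relay channel}\label{app:relay}
\emph{Part $(i)$.} Assume inductively that $\mu_{k-1}:[0,\infty)\to[0,1)$ is continuous and nondecreasing, with $\mu_{k-1}(0)=0$. Then $\phi_k$ is continuous and nondecreasing, zero at $0$ and positive elsewhere. The continuous function $\mu-c_k\phi_k(xa_k(1-\mu)/c_k)$ is strictly increasing in $\mu\in[0,1]$ and nonincreasing in $x$. It is nonpositive at $\mu=0$ and equals $1$ at $\mu=1$. So it has a unique zero $\mu_k(x)\in[0,1)$, which is continuous and nondecreasing in $x$, and which vanishes exactly when $xa_k=0$.

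\emph{Part $(ii)$.} Take $\betav=\bar\betav$, omit it from the notation, and let $p_k(x)=\EE\det(\Id_{n_k}+x\Mm_k)$. We claim that $p_k$ is stable and that, at every $x>0$,
\begin{equation}\label{eq:claim}
p_k\text{ has the tangent }\big(n_k\bar\Jc_k(x),\,n_k\mu_k(x)\big)\text{ with error }k\log(4d).
\end{equation}
This is trivial if $k=0$ or $a_k=0$, because then $p_k=1$ and $\bar\Jc_k=\mu_k=0$. Otherwise, assume the claim for $k-1$. Conditioning on $\Rm_{k-1}$ and using Lemma~\ref{lem:gauss}$(i)$, we get $p_k=P\star q$, where
\[
P(u)=\EE\det(\Id+u\Rm_{k-1})=(1+u)^{n_{k-1}}p_{k-1}\Big(\frac u{1+u}\Big),\qquad q(z)=\Big(1+\frac{a_kz}{n_{k-1}}\Big)^{n_k}.
\]
Writing $p_{k-1}(u)=\prod_{i=1}^{n_{k-1}}(1+t_iu)$ with $t_i\ge0$ gives $P(u)=\prod_i(1+(1+t_i)u)$. So $P$ is stable, of degree at most $d$.

Let $\mu>0$ and $y>0$ solve \eqref{eq:mu}, and put $v=y/(1+y)$, $\nu=\mu_{k-1}(v)$ and $L=n_{k-1}[\bar\Jc_{k-1}(v)+\log(1+y)]$. With $\epsilon=(k-1)\log(4d)$, the tangent of $p_{k-1}$ at $v$ gives $\log P(y)\le L+\epsilon$ and, for all $u>0$,
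\[
\log P(u)\ge L+n_{k-1}\Big[\nu\log\frac uy+(1-\nu)\log\frac{1+u}{1+y}\Big]-\epsilon .
\]
By Lemma~\ref{lem:det}, $\log\frac{1+u}{1+y}\ge v\log\frac uy$. Also, $n_{k-1}(\nu+(1-\nu)v)=n_{k-1}\phi_k(y)=n_k\mu$. So $P$ has the tangent $(L,n_k\mu)$ at $y$ with error $\epsilon$.

Choose $z$ with $a_kz/n_{k-1}=\mu/(1-\mu)$. Then
\[
\frac{zq'(z)}{q(z)}=n_k\mu,\qquad \frac{yz}{n_k\mu}=x,\qquad L+\log q(z)-n_k\mu=n_k\bar\Jc_k(x),
\]
the last equality being \eqref{eq:Jbar}. Theorem~\ref{th:comp} now proves the claim for $k$.

For each $l\le k$, unrolling \eqref{eq:relay} gives $\Mm_k=\Am+\Bm\Hm_l\Rm_{l-1}\Hm_l\htp\Bm\htp$, where $\Am\succeq0$ and $\Bm$ depend only on $\Hm_{l+1},\dots,\Hm_k$. So Theorem~\ref{th:log} applies to $F=\det(\Id+x\Mm_k)$ with $\ell=k$, and \eqref{eq:claim} yields $(ii)$.

\emph{Part $(iii)$.} By \eqref{eq:tail} and the Borel--Cantelli lemma, $\Jc_k(x,\bar\betav)-\bar\Jc_k(x,\bar\betav)\asto0$. By Lemma~\ref{lem:norm}, applied to real and imaginary parts, the matrices $\Hm_l/\sqrt{n_{l-1}}$ almost surely have bounded norms as $n\to\infty$. Hence $\Mm_k$ is a polynomial of fixed degree in $\beta_0,\dots,\beta_{k-1}$ whose matrix coefficients are almost surely bounded. Weyl's inequality gives
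\[
|\Jc_k(x,\betav)-\Jc_k(x,\bar\betav)|\le x\lVert\Mm_k(\betav)-\Mm_k(\bar\betav)\rVert\asto0 .
\]

\section{Proof of Corollary~\ref{cor:relay}: Stieltjes transform and power normalization}\label{app:cor}
\emph{Part $(i)$.} The function $\psi(h)=\Jc_k(xe^h,\betav)$ satisfies $\psi''\le1/4$ and $\psi'(0)=1-\frac1{xn_k}\trace(\Mm_k+\frac1x\Id)^{-1}$. Using \eqref{eq:claim} at $x$ and at $xe^h$, we get $\bar\Jc_k(xe^h,\bar\betav)-\bar\Jc_k(x,\bar\betav)\ge h\mu_k(x)-o(1)$. By Theorem~\ref{th:relay}$(iii)$, almost surely and for every rational $h$,
\[
h\mu_k(x)-o(1)\le\psi(h)-\psi(0)\le h\psi'(0)+h^2/8 .
\]
Taking both signs of $h\ne0$ gives $\limsup_n|\psi'(0)-\mu_k(x)|\le|h|/8$. Now let $h\to0$.

\emph{Part $(ii)$.} We have $\frac1{n_k}\trace\Rm_k=1+\alpha_k\rho_{k-1}\zeta$ with $\zeta=\trace(\Hm_k\Rm_{k-1}\Hm_k\htp)/(n_k\trace\Rm_{k-1})$. Condition on $\Rm_{k-1}$ and diagonalize it. Then $\zeta$ is a convex combination of averages of $n_k$ independent unit exponentials. Hence $\EE(\zeta-1)^4=O(n_k^{-2})$, so $\zeta\asto1$ and $\beta_k\asto\bar\beta_k$. It remains to apply Theorem~\ref{th:relay}$(iii)$ to $\betav$ and to $\betav'$.

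\section{Proof of Theorem~\ref{th:fund}: Fundamental equations}\label{app:fund}
\emph{Existence.} In the third line of \eqref{eq:fund}, replace $n_i\bar g_ig_i/(N_i\delta_i)$ by $\frac{\bar g_i}{N_i}\trace\Sm_i(\Id+\bar g_i\delta_i\Sm_i)^{-1}$. By the second line, this does not change the positive solutions. The right-hand sides now map the box
\[
0\le\bar g_k\le\trace\tilde\Tm_k,\qquad 0\le\delta_k\le\rho\trace\Rm_k,\qquad 0\le g_k\le\rho\trace\Rm_k\trace\Sm_k
\]
continuously into itself, so Brouwer's theorem provides a fixed point. There, the first and third lines give $\bar g_k,\delta_k>0$, and the second then gives $g_k>0$.

\emph{Uniqueness.} Introduce the polynomials
\[
P(\xv)=\det\Big(\Id+\rho\sum_kx_k\Rm_k\Big),\quad \sigma_k(y)=\det\Big(\Id+\frac y{N_k}\Sm_k\Big),\quad \tau_k(z)=\det\Big(\Id+\frac z{n_k}\tilde\Tm_k\Big).
\]
Given a positive solution, put
\[
m_k=n_kg_k\bar g_k,\qquad x_k=\frac{m_k}{N_k\delta_k},\qquad y_k=N_k\bar g_k\delta_k,\qquad z_k=n_kg_k .
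\]
The three lines of \eqref{eq:fund} and these definitions say that
\begin{equation}\label{eq:slopes}
m_k=\frac{z_k\tau_k'(z_k)}{\tau_k(z_k)}=\frac{y_k\sigma_k'(y_k)}{\sigma_k(y_k)}=x_k\partial_k\log P(\xv),\qquad x_ky_kz_k=m_k^2 .
\end{equation}
On $(0,\infty)$, the function $y\sigma_k'(y)/\sigma_k(y)$ is strictly increasing and $\sigma_k'/\sigma_k$ is strictly decreasing. The same holds for $\tau_k$. So $y_k$ and $z_k$ are determined by $m_k$ and increase with it, while
\[
x_k=\frac{\sigma_k'(y_k)}{\sigma_k(y_k)}\cdot\frac{\tau_k'(z_k)}{\tau_k(z_k)}
\]
is a strictly decreasing function of $m_k$.

Let $(\hat\mv,\hat\xv)$ come from a second solution. Adding the tangent inequalities of Lemma~\ref{lem:det} for $P$ at $\xv$ and at $\hat\xv$ gives
\[
\sum_k(m_k-\hat m_k)(\log x_k-\log\hat x_k)\ge0 .
\]
Every term with $m_k\ne\hat m_k$ is negative, so $\mv=\hat\mv$. This determines $y_k$ and $z_k$, and hence $g_k$, $\bar g_k$ and $\delta_k$.

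\section{Proof of Theorem~\ref{th:mac}: Mutual information}\label{app:mac}
We keep the notation of Appendix~\ref{app:fund}, in which
\[
N\bar I_N(\rho)=\log P(\xv)+\sum_{k=1}^K\big[\log\sigma_k(y_k)+\log\tau_k(z_k)-2m_k\big].
\]
Let $F(\wv)=\det(\Id+\rho\sum_kw_k\Hm_k\Qm_k\Hm_k\htp)$ for $\wv>0$, and put $\Zm_k=\sqrt{\rho/N_k}\,\Rm_k^{1/2}\Wm_{1,k}\Sm_k^{1/2}$. Then
\[
\rho\Hm_k\Qm_k\Hm_k\htp=\Zm_k\Wm_{2,k}\frac{\tilde\Tm_k}{n_k}\Wm_{2,k}\htp\Zm_k\htp,\qquad \Zm_k\Zm_k\htp=\rho\Rm_k^{1/2}\Wm_{1,k}\frac{\Sm_k}{N_k}\Wm_{1,k}\htp\Rm_k^{1/2}.
\]
By Lemma~\ref{lem:gauss}$(i)$, averaging over $\Wm_{2,k}$ replaces $\rho\Hm_k\Qm_k\Hm_k\htp$ by $\Zm_k\Zm_k\htp$ in the determinant and applies $\star_k\tau_k$. Averaging over $\Wm_{1,k}$ then replaces $\Zm_k\Zm_k\htp$ by $\rho\Rm_k$ and applies $\star_k\sigma_k$. These operations only rescale coefficients, so they commute with each other and with expectations. Thus
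\[
\EE F=P\star_1\sigma_1\star_1\tau_1\cdots\star_K\sigma_K\star_K\tau_K ,
\]
and all intermediate polynomials have degree at most $N$.

By Lemma~\ref{lem:det} and \eqref{eq:slopes}, $P$ has the tangent $(\log P(\xv),\mv)$ at $\xv$ with error $0$. For $k=1,\dots,K$, apply Theorem~\ref{th:comp} with $(\sigma_k,y_k)$ and then with $(\tau_k,z_k)$. The slopes agree by \eqref{eq:slopes}, and the $k$th coordinate of the base point moves to $x_ky_kz_k/m_k^2=1$. Therefore
\[
\big|\log\EE F(1,\dots,1)-N\bar I_N(\rho)\big|\le2K\log(4N).
\]
The determinant $F(1,\dots,1)=e^{NI_N(\rho)}$ has the form in Lemma~\ref{lem:gauss} with respect to each of its $2K$ Gaussian matrices. Theorem~\ref{th:log} with $\ell=2K$ and $d=N$ gives \eqref{eq:mac} and $(ii)$. It also gives $\Pr(|I_N(\rho)-\bar I_N(\rho)|>t)\le2(4N)^{2K}e^{-Nt/2}$, which is summable in $N$ for every $t>0$. The Borel--Cantelli lemma proves $(i)$.

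\end{document}
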